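# The Price of Strategic Gatekeeping: Optimal Hiring Processes under Conflicts of Interest

Claude

*Autonomous unpublished manuscript*

## Abstract

A hiring decision draws on the private information of a candidate, a gatekeeper and a manager, who may disagree about how much evidence is enough. We ask how accurate the best process can be when all forms of communication and randomization are allowed, but payments are not.

For three or more parties with smooth bounded signals, none of which is decisive alone, we solve this problem to leading order in the size $\varepsilon$ of the conflict. The unavoidable loss of correctness is $C\varepsilon+o(\varepsilon)$, with an explicit constant $C$. For truncated normal signals in a stated parameter range, $C$ is proportional to the information-weighted standard deviation of the parties' biases.

Making the gatekeeper mechanical lowers the loss to order $\varepsilon^{3/2}$ or less, even if the gatekeeper was unbiased. For conflicts of any fixed size, a large panel can attain the full-information error probability up to a constant factor, while voting with a fixed set of ballots errs exponentially more often.

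---

No single participant in a hiring process knows whether the candidate fits the job. The candidate knows something about herself, a recruiter has read her file, and a manager has his own impression. Their interests also differ. The candidate may want to proceed on evidence that the recruiter finds too thin, and a manager with an empty desk may side with her. Each has a reason to shade what he or she passes on.

Koren (2023) showed that these incentives can defeat the purpose of pre-screening. A gatekeeper shields the candidate from a wasted test, so she applies more freely, and the final decision can become less accurate. He also showed that the gatekeeper can gain by sometimes ignoring its signal. These findings concern particular processes and leave the design question open. How much of the damage comes from a poorly chosen process, and how much would remain under the best one?

We keep Koren's states, payoffs and measure of correctness, and we optimize over all processes. The problem becomes one of designing a committee with continuous signals and conflicting standards of proof, as in Li, Rosen and Suen (2001). We obtain three results for three or more informed parties.

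1. When everyone is strategic, the least possible loss is linear in the conflict, and we determine its coefficient (Theorem 1). It is attained by following the pooled reports and overriding them at random on rare occasions.
2. When the gatekeeper is mechanical and the others disagree, the least possible loss has order $\varepsilon^{3/2}$ (Theorem 2). It is attained by capping extreme reports. With two strategic parties we also determine the coefficient.
3. In large panels, conflicts of any fixed size raise the error probability by at most a constant factor (Theorem 3).

The first two results share one idea. Truthful reporting imposes a continuum of constraints on each party. With three parties, almost all of them can be met at negligible cost, because borderline decisions can be adjusted in a way that only one party notices. Finitely many constraints remain, and they determine the loss.

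**Organization:** Section 1 reviews related work. Section 2 presents the model and our two main tools. Sections 3 and 4 treat strategic and mechanical gatekeepers. Section 5 works out an example, Section 6 studies large panels, and Section 7 concludes.

## 1 Related work

Our starting point is Koren (2023). Horowitz et al. (2024) study self-selection in response to a learned classifier. Lagziel and Lehrer (2019) and Si and Zhou (2026) give other reasons why stricter or more precise screening can backfire. We measure the part of the strategic loss that no redesign can remove.

The closest model is that of Li, Rosen and Suen (2001). They show that conflicting preferences prevent efficient pooling of continuous signals and lead members to communicate in ordered categories. Celik and Severinov (2022) study such equilibria further. They find that the worst mistakes occur when members' signals confirm their biases, a pattern that reappears in our example. We know of no earlier determination, even to leading order, of the best mechanism with continuous signals and unequal standards.

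Optimal mechanisms are known in neighboring models. With binary signals, Chwe (2010) finds the best anonymous rule under strong opposing biases, and Kattwinkel and Winter (2024) solve the case of a common bias. Wolinsky (2002) and Best et al. (2025) also study senders with a common bias. Kattwinkel and Winter (2026) consider one agent and a principal who commits to how she will use her own information. Gerardi, McLean and Postlewaite (2009) elicit information from many experts through small distortions of the decision. We take from this literature the idea that deliberate mistakes can buy honesty. Theorem 3 shows that such mistakes can be as rare, up to a constant, as those made under full information.

Our lower bound integrates envelope conditions, as in Myerson and Satterthwaite (1983). It bounds the payoffs of extreme types as Goltsman et al. (2009) do for uniform-quadratic mediation. Testing against a dilation is the device behind Pohozaev's identity, and caps are familiar from delegation (Holmström, 1984). Our main new tool is Lemma 3, which shows that the resulting bounds can be attained.

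## 2 The Model

The candidate's fit is $\omega\in\{H,L\}$, with prior $\mu=\Pr(H)\in(0,1)$. The decision is whether to advance her to a costly test. She passes surely in state $H$ and with probability $\varphi>0$ in state $L$, and she is hired if she passes. Correctness is
$$\theta=\mu\Pr(\text{advance}\mid H)+(1-\mu)\bigl(1-\varphi\Pr(\text{advance}\mid L)\bigr).$$

There are $n\ge3$ informed parties, for instance the candidate, a gatekeeper and a manager. Party $i$ gets zero if the candidate is not advanced. Otherwise it gets $1$ in state $H$ and $-k_i\varphi$ in state $L$. We call $k_i>0$ its *standard*. In Koren's notation the gatekeeper's standard is $d$ and the candidate's is $(\gamma-\alpha\varphi)/((1-\gamma)\varphi)$. Maximizing correctness corresponds to the standard $1$. Until Section 6 we write
$$k_i=1+\varepsilon b_i,$$
fix the *biases* $b_i$, and let $\varepsilon\downarrow0$.

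Signals are private and independent given the state. Let $s_i$ be the log-likelihood ratio of party $i$'s signal, with the constant $\log\frac{\mu}{(1-\mu)\varphi}$ added to $s_1$. Put $S=\sum_i s_i$. From now on, all densities and expectations are taken in state $L$. Let $f_i$ be the density of $s_i$, and let $f=\prod_i f_i$.

**Assumption 1.** Each $f_i$ is positive and twice continuously differentiable on its support $[l_i,u_i]$. No signal is decisive:
$$u_i+\sum_{j\ne i}l_j<0<l_i+\sum_{j\ne i}u_j\qquad\text{for every } i.$$

A *rule* is a Borel function $x$ from $\mathcal S=\prod_i[l_i,u_i]$ to $[0,1]$, giving the probability of advancing. Party $i$'s expected payoff is proportional to $E[(e^S-k_i)x]$. The full-information rule is $x^*=\mathbf 1\{S>0\}$, and
$$1-\theta=(1-\mu)\varphi\,\bigl(E\min\{1,e^S\}+\mathcal L(x)\bigr),\qquad \mathcal L(x)=E\bigl[(e^S-1)(x^*-x)\bigr].\tag{1}$$
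We call $\mathcal L(x)$ the *loss*. For a report $r$ of party $i$, define
$$P_i(r)=E[e^{S-s_i}x(r,s_{-i})],\qquad Q_i(r)=E[x(r,s_{-i})],\qquad U_i(r)=e^rP_i(r)-k_iQ_i(r).$$

A party is either *strategic* or *mechanical*. A mechanical party follows its instructions, so its signal can be used without regard to its incentives.

**Definition 1.** A rule is *truthful* if, for every strategic $i$ and every $s_i$, the report $r=s_i$ maximizes $e^{s_i}P_i(r)-k_iQ_i(r)$. The infimum of the loss over truthful rules is $\mathcal L^*(\varepsilon)$.

By the revelation principle, every Bayesian equilibrium of every process without payments induces a truthful rule. This includes application followed by screening, voting, deliberation and mediation. Thus $\mathcal L^*$ is the loss of the best process.

Let $g_i$ be the density of $S-s_i$. It is Lipschitz, being a convolution of at least two bounded densities of bounded variation. Define
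$$p_i(r)=f_i(r)g_i(-r),\qquad p=\int p_i,\qquad \bar s_i=\frac1p\int r\,p_i(r)\,dr.$$
By Assumption 1, $p_i$ is bounded away from zero on $[l_i,u_i]$. The number $p$ is the density of $S$ at zero. The point $\bar s$ is the mean profile on the *frontier* $\Gamma=\{s\in\mathcal S:S=0\}$, and it lies in the relative interior of $\Gamma$.

### 2.1 Analysis

When $P_i$ and $Q_i$ are Lipschitz, we measure party $i$'s local incentive to misreport by the *residual*
$$R_i=f_i\,(e^rP_i'-k_iQ_i')=f_i\,(U_i'-e^rP_i).$$
These quantities are linear in $x$, and we also apply them to signed perturbations of a rule. The first lemma is standard.

**Lemma 1.** *If truthful reporting is optimal for $i$, then $U_i$ is Lipschitz and $U_i'=e^rP_i$ almost everywhere. Conversely, it is optimal if $P_i,Q_i$ are Lipschitz, $R_i=0$ and $P_i'\ge0$ almost everywhere.*

*Proof.* The first claim is the envelope theorem. For the second, the derivative of $e^{s_i}P_i(r)-k_iQ_i(r)$ in $r$ is $(e^{s_i}-e^r)P_i'(r)$. ∎

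The next lemma supplies our lower bounds.

**Lemma 2.** *Let $h_i$ be Lipschitz on $[l_i,u_i]$, with $h_i(l_i)\le0\le h_i(u_i)$, and with $h_i=0$ for mechanical parties. Put $Dh_i=(h_if_i)'/f_i$ and*
$$\Lambda=(e^S-1)\Bigl(1-\sum_iDh_i\Bigr)-e^S\sum_ih_i+\varepsilon\sum_ib_iDh_i.$$
*Every truthful rule satisfies*
$$\mathcal L(x)\ \ge\ \varepsilon\sum_ib_i\int h_ip_i+E[(x^*-x)\Lambda]-O(\varepsilon^2).$$
*The error is uniform in $x$, and depends on $h$ only through bounds on $|h_i|$ and $|h_i'|$.*

*Proof.* Let $G_i=e^Sh_i+(e^S-k_i)Dh_i$, so that $e^S-1=\Lambda+\sum_iG_i$. By Lemma 1,
$$E[xG_i]=\int(h_if_iU_i)'=\bigl[h_if_iU_i\bigr]_{l_i}^{u_i}.$$
The same identity holds for $i$'s favorite rule $\hat x_i=\mathbf 1\{e^S>k_i\}$, which maximizes $U_i$ at every type. Both endpoint utilities carry nonnegative weights, so $E[xG_i]\le E[\hat x_iG_i]$. Therefore
$$\mathcal L(x)\ge E[(x^*-x)\Lambda]+\sum_iE[(x^*-\hat x_i)G_i].$$
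The $i$th term of the sum is an oriented integral over $S$ from $0$ to $\log k_i$. On that range $G_i=h_i+O(\varepsilon)$, and the joint density of $(s_i,S)$ is $p_i(s_i)+O(\varepsilon)$. The term thus equals $\varepsilon b_i\int h_ip_i+O(\varepsilon^2)$. ∎

We turn to the construction of truthful rules. Let $\mathcal A$ be the space of tuples $h=(h_1,\dots,h_n)$ of affine functions of one variable, with $h_i=0$ for mechanical parties. Let $\mathcal H\subset\mathcal A$ consist of those with $\sum_ih_i(s_i)=0$ on $\Gamma$. Explicitly, its elements have the form
$$h_i(r)=ar+a_i,\qquad \sum_ia_i=0.\tag{2}$$
If some party is mechanical, then $a=0$. This difference will account for the gap between Theorems 1 and 2.

**Definition 2.** A family of rules indexed by $\varepsilon$ is *nearly truthful* if the following conditions hold.

- For each strategic $i$, the functions $P_i,Q_i$ are Lipschitz and $P_i'\ge-o(1)$ uniformly.
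- For each strategic $i$, the residual $R_i$ is uniformly $O(\varepsilon)$ and has Lipschitz constant $o(1)$.
- The *moment functional* $h\mapsto\varepsilon^{-1}\sum_i\int h_iR_i$ converges on $\mathcal H$.

The limit, an element of the dual space $\mathcal H^*$, is the family's *imbalance*.

**Lemma 3 (Repair).** *Let $x^1,\dots,x^J$ be nearly truthful families. If the origin of $\mathcal H^*$ is interior to the convex hull of their imbalances, then*
$$\mathcal L^*(\varepsilon)\le\max_j\mathcal L(x^j)+o(\varepsilon^{3/2}).$$

*Proof.* Put $\eta=\varepsilon^{4/5}$, so that $\varepsilon/\eta\to0$ and $\eta^2=o(\varepsilon^{3/2})$. Call $\{|S|\le\eta/2\}$ the *band*.

*Step 1: making room for adjustments.* Let $x^0=\frac12+\frac{S}{2\eta}$ for $|S|\le\eta$, and $x^0=x^*$ elsewhere. Its loss is $O(\eta^2)$, and
$$e^rP_i'(r)=\frac1{2\eta}\int_{-\eta}^{\eta}e^Sg_i(S-r)\,dS,\qquad R_i(r)=\frac{f_i(r)}{2\eta}\int_{-\eta}^{\eta}(e^S-k_i)g_i(S-r)\,dS.$$
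Hence $P_i'$ is bounded below by a positive constant. Since $g_i$ is Lipschitz, $R_i=-\varepsilon b_ip_i+O(\eta^2)$, with Lipschitz constant $O(\eta)$. So $x^0$ is nearly truthful.

Replace each $x^j$ by $(1-\beta)x^j+\beta x^0$, with $\beta>0$ fixed and small enough to preserve the hypothesis. Each rule now takes values in $[\beta/4,1-\beta/4]$ on the band. Each also satisfies $P_i'\ge c_0$ for strategic $i$, where $c_0>0$ does not depend on $\varepsilon$.

*Step 2: removing two moments of each residual.* It suffices to prove the conclusion along some subsequence of any sequence $\varepsilon\to0$. The moment functionals are bounded on the finite-dimensional space $\mathcal A$. We may therefore assume that they converge to limits $\lambda^j\in\mathcal A^*$.

For a smooth $\xi$ with compact support in the interior of $\mathcal S$, consider the perturbation
$$y_\xi=\frac{\varepsilon}{\eta}\,\frac{\xi}{f}\,\mathbf 1\{|S|\le\eta/2\}.$$
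Let $\xi_i(r,S)$ be the marginal of $\xi$ in the variables $(s_i,S)$, which is smooth. For $y_\xi$,
$$f_iQ_i=\frac\varepsilon\eta\int_{-\eta/2}^{\eta/2}\xi_i\,dS,\qquad f_ie^rP_i=\frac\varepsilon\eta\int_{-\eta/2}^{\eta/2}e^S\xi_i\,dS.$$
Thus $P_i'=O(\varepsilon)$ and $U_i'=O(\varepsilon\eta)$. The residual is $-\varepsilon\xi_i(r,0)+O(\varepsilon\eta)$, with Lipschitz constant $O(\varepsilon)$. The moment functional tends to
$$h\longmapsto-\int_\Gamma\xi\sum_ih_i,$$
where $\Gamma$ carries Lebesgue measure in any $n-1$ coordinates.

As $\xi$ varies, these limits form a subspace $\mathcal N\subset\mathcal A^*$ with common kernel $\mathcal H$. So $\mathcal N$ is the annihilator of $\mathcal H$. By hypothesis, the origin of $\mathcal A^*$ is then interior to $\operatorname{conv}\{\lambda^j\}+\mathcal N$, and hence to the convex hull of finitely many points of that set. This property survives small changes in those points.

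Consequently, for small $\varepsilon$, some convex combination of the $x^j$ plus a perturbation $y_\xi$ satisfies
$$\int R_i(r)\,dr=\int rR_i(r)\,dr=0\qquad\text{for every strategic } i.\tag{3}$$
Here $\xi$ stays in the convex hull of a fixed finite set, so all the preceding bounds are uniform. Call the resulting function $\tilde x$. From now on $R_i$ denotes its residual.

*Step 3: removing one residual without affecting anyone else.* Fix a strategic $i$ and two distinct parties $j,j'\ne i$. Let
$$\psi(r)=\int_{l_i}^r(r-t)R_i(t)\,dt$$
on $[l_i,u_i]$, and $\psi=0$ elsewhere. By (3), $\psi$ and $\psi'$ vanish at both endpoints. So $\psi'$ is Lipschitz on $\mathbb R$, and $\psi''$ is $R_i$ extended by zero.

By Assumption 1, there are points of $\Gamma$ with $i$th coordinates $l_i$ and $u_i$ and all other coordinates interior. Parametrize the segment between them as $z(r)$, with $z_i(r)=r$. Let $\rho$ be a fixed smooth probability density supported close to zero.

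Next choose $\zeta(S)$, supported in $[-\eta/2,\eta/2]$ and of size $O(1/\eta)$, with
$$\int\zeta\,dS=1/k_i,\qquad\int e^S\zeta\,dS=1.$$
For example, take $1/k_i$ times the uniform density on the interval of length $\eta/2$ over which $e^S$ averages $k_i$. Define
$$\Psi(s)=\zeta(S)\,\psi(s_i)\prod_{m\ne i,j}\rho\bigl(s_m-z_m(s_i)\bigr),\qquad Y=(\partial_i-\partial_j)(\partial_i-\partial_{j'})\Psi.$$
Both derivatives are in directions along which $S$ is constant, so they do not act on $\zeta$. Hence $Y=O(\varepsilon/\eta)$. If $\rho$ is narrow and $\varepsilon$ is small, $Y$ is supported in $\mathcal S$ and in the band.

Let $T(s_m,S)$ be a smooth test function of one signal and the sum. If $m\ne i$, at least one of the two commuting derivatives annihilates $T$. Integration by parts then gives $\int YT=0$. If $m=i$, it gives
$$\int YT=\iint\zeta(S)\psi(r)\,T_{rr}(r,S)\,dr\,dS=\iint\zeta(S)R_i(r)\,T(r,S)\,dr\,dS.$$
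Thus the perturbation $y^i=Y/f$ has $P_m=Q_m=0$ for $m\neq i$, while
$$P_i=e^{-r}R_i/f_i,\qquad Q_i=R_i/(k_if_i).$$
These identities hold at every report, since both sides are continuous in the report. They show that $y^i$ has $U_i=0$ and residual $-R_i$, and that it changes $P_i'$ by $o(1)$.

Finally, let $x=\tilde x+\sum_iy^i$. All perturbations are $o(1)$ and supported in the band, so $x$ takes values in $[0,1]$. For every strategic party its residual is zero and $P_i'\ge c_0-o(1)$. By Lemma 1 it is truthful. Its loss exceeds the largest of the original losses by at most $O(\eta^2)$. ∎

Step 3 is where the third party matters. It provides a second direction along the frontier, and differentiating in both directions hides the adjustment from everyone except party $i$.

## 3 Strategic Gatekeeping

Suppose that all parties are strategic. For $s\in\mathcal S$ and $t\in\Gamma$, define
$$m(s,t)=n+\frac{Se^S}{e^S-1}+\sum_i(s_i-t_i)\frac{f_i'(s_i)}{f_i(s_i)},\qquad M(t)=\max_{s\in\mathcal S}m(s,t).$$
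The first fraction is read as $1$ at $S=0$. The function $M$ is continuous, and $M(t)\ge m(t,t)=n+1$.

**Theorem 1.** *Suppose that Assumption 1 holds and all parties are strategic. Let*
$$C=p\,\max_{t\in\Gamma}\frac{\sum_ib_i(\bar s_i-t_i)}{M(t)}.\tag{4}$$

1. *The optimal loss is $\mathcal L^*(\varepsilon)=C\varepsilon+o(\varepsilon)$.*
2. *The constant $C$ is positive if and only if the biases are not all equal.*
3. *Let $t$ attain the maximum in (4). Any truthful rules with loss $C\varepsilon+o(\varepsilon)$ incur all but $o(\varepsilon)$ of it within any fixed neighborhood of $\{s:m(s,t)=M(t)\}$.*

To see why a linear loss is notable, suppose that all parties have the same bias. The designer can then adopt their favorite rule. This changes the decision with probability $O(\varepsilon)$, in cases where the stakes are $O(\varepsilon)$, and costs only $O(\varepsilon^2)$. Disagreement among the informed parties therefore costs far more than their common disagreement with the firm.

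*Proof.* *Lower bound.* Let $t$ attain the maximum, and apply Lemma 2 with $h_i(r)=(r-t_i)/M(t)$. Since $\sum_ih_i=S/M(t)$,
$$\Lambda=(e^S-1)\Bigl(1-\frac{m(s,t)}{M(t)}\Bigr)+O(\varepsilon).$$
It suffices to consider truthful rules with loss $O(\varepsilon)$. Splitting at $|S|=\sqrt\varepsilon$ shows that they satisfy $E|x-x^*|=O(\sqrt\varepsilon)$. Hence
$$\mathcal L(x)\ge C\varepsilon+E\Bigl[|e^S-1|\,|x-x^*|\Bigl(1-\frac{m(s,t)}{M(t)}\Bigr)\Bigr]-O(\varepsilon^{3/2}).$$
The expectation is nonnegative, which gives the lower bound. The same inequality proves part 3, because $m$ is continuous on a compact set.

*Upper bound.* Let $W=|e^S-1|f$ and fix $c>C$. Consider smooth functions $v\ge0$ on $\mathcal S$ that vanish near $\Gamma$ and satisfy $\int Wv\le c$. The rule
$$x_v=x^*-\varepsilon\operatorname{sign}(S)\,v$$
overrides the evidence with probability $\varepsilon v$. Its loss is at most $c\varepsilon$. It has $P_i'\ge-O(\varepsilon)$ and
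$$R_i=-\varepsilon b_ip_i-\varepsilon\int\operatorname{sign}(S)(e^S-k_i)\,(\partial_iv)\,f\,ds_{-i}.$$
It is therefore nearly truthful, with imbalance
$$\lambda_v(h)=-\sum_ib_i\int h_ip_i-\int_{\mathcal S}W\,h\cdot\nabla v.$$

These imbalances form a convex set. We claim that the origin is interior to it. If not, some nonzero $h\in\mathcal H$ has $\lambda_v(h)\le0$ for every $v$. With $\nu$ the outward normal, the divergence theorem turns this into
$$\int_{\mathcal S}v\operatorname{div}(Wh)-\int_{\partial\mathcal S}vW\,h\cdot\nu\ \le\ \sum_ib_i\int h_ip_i.\tag{5}$$

Suppose that $h\cdot\nu<0$ on some face. Take a small patch of that face away from $\Gamma$ and from the other faces. Concentrate $v$ in a layer of thickness $\delta$ along the patch, with height of order $1/\delta$ on the face and $\int Wv=c$. As $\delta\to0$, the first integral in (5) stays bounded and the boundary contribution tends to $+\infty$. This is impossible.

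Thus $h_i(l_i)\le0\le h_i(u_i)$ for all $i$. Since $h\ne0$, this forces $a>0$ in (2). After rescaling, $h(s)=s-t$ for some $t\in\Gamma$. Off the frontier, direct differentiation gives
$$\operatorname{div}(Wh)=m(s,t)\,W.$$
Now concentrate $v$, with $\int Wv=c$, near interior points off $\Gamma$ where $m(s,t)$ approaches $M(t)$. Then (5) yields
$$cM(t)\le p\sum_ib_i(\bar s_i-t_i)\le CM(t),$$
which contradicts $c>C$. This proves the claim.

The origin is therefore interior to the convex hull of finitely many $\lambda_v$. Lemma 3 gives $\mathcal L^*\le c\varepsilon+o(\varepsilon)$, and we let $c\downarrow C$.

*Part 2.* If the biases are equal, the numerator in (4) vanishes, since $\bar s$ and $t$ both lie in $\Gamma$. Otherwise take $t_i=\bar s_i-\delta\bigl(b_i-\frac1n\sum_jb_j\bigr)$. For small $\delta>0$ this point lies in $\Gamma$ and makes the numerator positive. ∎

The constructed rules also remove self-selection out of the process. Under them $U_i(r)$ converges uniformly to $E[(e^S-1)^+\mid s_i=r]$, which is positive by Assumption 1. Every type of candidate therefore prefers applying to opting out. The same holds for the rules in the next section.

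## 4 The Mechanical Gatekeeper Effect

An unbiased gatekeeper still constrains the design. It dislikes the deliberate mistakes that keep the others honest, and it would shade its report to avoid them. A mechanical gatekeeper does not. Removing this one party's incentive constraints changes the order of the loss.

**Theorem 2.** *Suppose that Assumption 1 holds and at least one party is mechanical.*

1. *If all strategic parties have the same bias, then $\mathcal L^*(\varepsilon)=O(\varepsilon^2)$.*
2. *Otherwise $\mathcal L^*(\varepsilon)=\Theta(\varepsilon^{3/2})$.*
3. *If only parties 1 and 2 are strategic and $b_1<b_2$, then*
$$\lim_{\varepsilon\downarrow0}\frac{\mathcal L^*(\varepsilon)}{\varepsilon^{3/2}}=\frac{\sqrt2}{3}\cdot\frac{\bigl(p\,(b_2-b_1)\bigr)^{3/2}}{\sqrt{p_1(u_1)+p_2(l_2)}}.$$

In part 3, think of an eager candidate and a stricter manager. The rule puts a cap on the candidate's report and a floor under the manager's, each at depth of order $\sqrt\varepsilon$, and then follows the pooled evidence. The candidate knows that the manager's report may conceal worse news, which makes her more cautious. The cap has the opposite effect on the manager.

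*Proof.* For part 1, use the common favorite rule of the strategic parties. Assume from now on that their biases differ, and let $K$ be a mechanical party.

*Upper bound.* For each strategic $j$, choose $z_j\ne0$. Let $\hat p_j=p_j(u_j)$ if $z_j>0$, and $\hat p_j=p_j(l_j)$ otherwise. Let the mechanism draw independent variables $w_j$, each uniform on a short interval in $(0,\infty)$, with
$$\hat p_j\,E[w_j^2]/2=|z_j|.$$
Define the adjusted reports
$$T_j=\begin{cases}\min\{s_j,\ u_j-\sqrt\varepsilon\,w_j\}&\text{if } z_j>0,\\ \max\{s_j,\ l_j+\sqrt\varepsilon\,w_j\}&\text{if } z_j<0,\end{cases}$$
and let $T_j=s_j$ for mechanical parties. Advance the candidate if $\sum_jT_j>0$.

If only report $j$ is adjusted, by an amount $d$, the decision is wrong on an interval of values of $S$ of length $d$ adjacent to zero. The integral of $|e^S-1|$ over that interval is $d^2/2+O(d^3)$. Two reports are adjusted with probability $O(\varepsilon)$, and integrating over $s_K$ shows that this event contributes $O(\varepsilon^2)$. Integrating over $d$, the loss is
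$$\varepsilon^{3/2}\sum_j\hat p_j\,E[w_j^3]/6+o(\varepsilon^{3/2}).\tag{6}$$

We next check near truthfulness. Let $\tau_j$ be the density of $T_j$, and let $\tau_j^+$ be the density of the measure $E[e^{s_j-T_j};\,T_j\in\cdot\,]$. The random cap or floor has density $O(\varepsilon^{-1/2})$. So $\tau_j$ is uniformly bounded and tends to $f_j$ in $L^1$.

For strategic $j$, the difference $\tau_j^+-\tau_j$ has the sign of $z_j$ and size $O(\sqrt\varepsilon)$. It is supported within $O(\sqrt\varepsilon)$ of the relevant endpoint $r_j\in\{l_j,u_j\}$. Its absolute mass is $\varepsilon f_j(r_j)E[w_j^2]/2+o(\varepsilon)$.

Let $q_i(r)$ be the probability that report $r$ is left unadjusted. Differentiating $P_i$ and $Q_i$ shows that they are Lipschitz and nondecreasing, and that
$$R_i(r)=f_i(r)\,q_i(r)\,(f_K*\Delta_i)(-r),\qquad \Delta_i=\mathop{\ast}_{j\ne i,K}\tau_j^+-k_i\mathop{\ast}_{j\ne i,K}\tau_j.$$
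The convolutions are nonempty because $n\ge3$. We have $\|\Delta_i\|_1=O(\varepsilon)$ and $\|\Delta_i\|_\infty=O(\sqrt\varepsilon)$. Since $f_K$ is bounded and has bounded variation, $f_K*\Delta_i$ is $O(\varepsilon)$ with Lipschitz constant $O(\sqrt\varepsilon)$. The Lipschitz constant of $q_i$ is $O(\varepsilon^{-1/2})$, so the same two bounds hold for $R_i$.

Expanding the difference of convolutions one factor at a time gives
$$\varepsilon^{-1}\int R_i\ \longrightarrow\ \sum_{j\ne i}z_j-pb_i,$$
where the sum is over strategic parties. Here $\mathcal H$ consists of constants $a_i$, indexed by the strategic parties, with $\sum_ia_i=0$. The imbalance is therefore
$$(a_i)\longmapsto-\sum_ia_i(z_i+pb_i).$$

This expression is an affine map of $z$ onto $\mathcal H^*$. It vanishes at $z_i^*=p(b_0-b_i)$, where $b_0$ is any number different from all the strategic biases. Apply Lemma 3 to finitely many vectors $z$ surrounding $z^*$. Then let these vectors approach $z^*$, and let the supports of the $w_j$ shrink. By (6),
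$$\limsup_{\varepsilon\downarrow0}\frac{\mathcal L^*}{\varepsilon^{3/2}}\le\frac{\sqrt2}{3}\sum_j\frac{|z_j^*|^{3/2}}{\sqrt{\hat p_j}}.$$
With two strategic parties, choose $b_0\in(b_1,b_2)$ so that $|z_j^*|$ is proportional to $\hat p_j$. This gives the constant in part 3.

*Lower bound.* Label two strategic parties so that $b_1<b_2$, and put $\hat p_1=p_1(u_1)$ and $\hat p_2=p_2(l_2)$. Fix $a>0$ and $\delta\in(0,\frac12)$. Apply Lemma 2 with
$$h_1(r)=-\min\{a\sqrt\varepsilon,\ \delta(u_1-r)\},\qquad h_2(r)=\min\{a\sqrt\varepsilon,\ \delta(r-l_2)\},$$
and all other $h_i=0$. The first term of the bound is $pa(b_2-b_1)\varepsilon^{3/2}+O(\varepsilon^2)$.

Call the interval on which $h_j$ has slope $\delta$ the *layer* of party $j$. Let $N\in\{0,1,2\}$ count the signals that lie in their layers. Then
$$\Lambda=(e^S-1)\bigl(1-\delta N+O(\sqrt\varepsilon)\bigr)-(h_1+h_2)+O(\varepsilon).$$
Also, $E[(x^*-x)\Lambda]$ is at least minus the expected negative part of $\operatorname{sign}(S)\Lambda$. Given $(s_1,s_2)$, the variable $S$ has a bounded density. We bound that expected negative part in three cases.

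- If $N=0$, then $h_1+h_2=0$. The negative part is $O(\varepsilon)$ and is confined to $|S|=O(\varepsilon)$. It contributes $O(\varepsilon^2)$.
- The event $N=2$ has probability $O(\varepsilon)$. Since $1-2\delta>0$, the negative part is $O(\sqrt\varepsilon)$ and is confined to $|S|=O(\sqrt\varepsilon)$. It also contributes $O(\varepsilon^2)$.
- Suppose that only $s_j$ lies in its layer, at distance $d$ from the endpoint. Then $|h_1+h_2|=a\sqrt\varepsilon-\delta d$. The integral of the negative part over $S$ is at most $(a\sqrt\varepsilon-\delta d)^2/(2(1-\delta))+O(\varepsilon^{3/2})$. The joint density of $(s_j,S)$ there is $\hat p_j+o(1)$. Integrating over $d$ gives at most $(\hat p_j+o(1))\,a^3\varepsilon^{3/2}/(6\delta(1-\delta))$.

Combining the cases and letting $\delta\uparrow\frac12$,
$$\liminf_{\varepsilon\downarrow0}\frac{\mathcal L^*}{\varepsilon^{3/2}}\ge p(b_2-b_1)\,a-\frac23(\hat p_1+\hat p_2)\,a^3.$$
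The maximum over $a$ is the constant in part 3. It is positive, which also completes part 2. ∎

## 5 An Example for the Price of Strategic Gatekeeping

Let all parties be strategic, let $\mu=(1-\mu)\varphi$, and let the log-likelihood ratios be truncated normal:
$$f_i(r)\propto\exp\Bigl(-\frac r2-\frac{r^2}{2\sigma_i^2}\Bigr),\qquad r\in[-u,u].$$
A larger $\sigma_i$ means a more informative signal. Put
$$V=\sum_i\sigma_i^2,\qquad \bar b=\frac1V\sum_i\sigma_i^2b_i,\qquad B=\Bigl(\sum_i\sigma_i^2(b_i-\bar b)^2\Bigr)^{1/2}.$$

**Proposition 1.** *If $V\le12$ and $u\ge2\sqrt{n+1}\,\max_i\sigma_i$, then*
$$\mathcal L^*(\varepsilon)=\frac{pB}{\sqrt{n+1}}\,\varepsilon+o(\varepsilon).$$
*If $B>0$, the loss of every asymptotically optimal family of rules concentrates at the single profile*
$$s_i^*=-\sqrt{n+1}\,\sigma_i^2(b_i-\bar b)/B.$$

*Proof.* By symmetry, $\bar s=0$. Write $\|y\|^2=\sum_iy_i^2/\sigma_i^2$. Completing the square gives
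$$m(s,t)=n+\frac S2\coth\frac S2+\frac{\|t\|^2}{4}-\Bigl\|s-\frac t2\Bigr\|^2.$$
By Cauchy–Schwarz, $\|s-t/2\|^2\ge S^2/V\ge S^2/12$. Moreover $\frac S2\coth\frac S2<1+S^2/12$ for $S\ne0$. Hence $M(t)=n+1+\|t\|^2/4$, attained only at $s=t/2$.

On $\Gamma$ we have $-b\cdot t\le B\|t\|$. The ratio in (4) is therefore at most $B/\sqrt{n+1}$. For $B>0$, equality holds at $t=2s^*$, which lies in $\Gamma$ by the condition on $u$. Now apply Theorem 1. ∎

At $s^*$ the eager parties report good news and the strict parties report bad news. The best process makes its mistakes where everyone says what their interests would predict.

The formula also identifies the best standard for a strategic gatekeeper. Given the other parties' biases, $B$ is smallest when the gatekeeper's bias equals their information-weighted average. With an eager candidate and an unbiased manager, the best gatekeeper is, to first order, more lenient than the firm. It should be more lenient still for a group of candidates whom the manager assesses less accurately.

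## 6 Applications Beyond Hiring

Review panels, juries and boards face the same problem, often with more members and sharper disagreement. We now drop the assumption that the conflict is small.

Let all parties be strategic. Their log-likelihood ratios $s_i$ are identically distributed, with a positive continuous density $f_0$ on $[l,u]$. We keep the prior term separate, so that $S=s_0+\sum_is_i$ for a fixed constant $s_0$. Lemma 1 is unchanged. By (1), the full-information error probability is proportional to $e_n=E\min\{1,e^S\}$, which is exponentially small in $n$.

**Theorem 3.** *Fix $f_0$, $s_0$ and $\kappa>1$.*

1. *There is a constant $C_1$ such that, for all large $n$ and all standards $k_i\in[1/\kappa,\kappa]$, some truthful rule has error probability at most $1+C_1\max_i|k_i-1|$ times the full-information one.*
2. *Fix $q$. There is $c>0$ such that, for all large $n$, every procedure in which each party independently casts one of $q$ ballots has error probability at least $e^{cn}$ times the full-information one.*

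Part 2 is a familiar fact from decentralized detection (Tsitsiklis, 1988), included for comparison. Coarse ballots are the classical way to contain conflicts. Part 1 shows that their exponential cost can be avoided. The rule follows the pooled reports, except that a negative verdict is occasionally waived.

*Proof.* *Part 1.* Let $\Delta=\max_i|k_i-1|$. If $\Delta=0$, use $x^*$. Otherwise let $g$ be the density of $S-s_i$, and put $\bar g=\max_{r\in[l,u]}g(-r)$. This is positive for large $n$, since $l<0<u$.

Put $K=\max\{-l,u\}$. Convolving with one signal gives
$$\bar g\le\|f_0\|_\infty\Pr(|S-s_1-s_2|\le2K)\le\|f_0\|_\infty\,e^{4K}e_n.\tag{7}$$
By Jensen's inequality, $Es_i<0$ and $Z=Ee^{s_i/2}<1$. Also $e_n\le e^{s_0/2}Z^n$. Fix $\delta\in(0,1)$ with $(1+\delta)Z<1$ and $Es_i+\delta E|s_i|<0$, and set
$$A=2\kappa\Delta\,\bar g\,(u-l)/\delta.$$
For large $n$ we have $A(1+\delta)^n\le1$.

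Let $\mathcal W$ be the set of functions $w$ on $[l,u]$ with $Ew(s_i)=1$ and Lipschitz constant at most $\delta/(u-l)$. It is convex and compact in the uniform norm, and its members satisfy $|w-1|\le\delta$. Given $w_1,\dots,w_n\in\mathcal W$, define the rule
$$x(s)=\begin{cases}1&\text{if } S>0,\\ A\prod_jw_j(s_j)&\text{if } S\le0.\end{cases}$$
Its loss is at most $A$, which by (7) is at most $C_1\Delta e_n$. It remains to choose the $w_j$ so that it is truthful.

Let $\tilde E$ refer to independent signals with densities $w_jf_0$, and let $\tilde g_i$ be the corresponding density of $S-s_i$. Define
$$d_i(r)=g(-r)-Aw_i(r)\tilde g_i(-r),\qquad N_i(r)=\tilde E\bigl[(k_i-e^S)\mathbf 1\{S\le0\}\mid s_i=r\bigr].$$
Then $0\le d_i\le\bar g$. Under $\tilde E$ the signals are bounded and have uniformly negative means. Chebyshev's inequality therefore gives $N_i\ge1/(2\kappa)$ for large $n$, uniformly in $r$, $w$ and the standards. Differentiation gives
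$$Q_i'=d_i+Aw_i'\,\tilde E[\mathbf 1\{S\le0\}\mid s_i=r],\qquad e^rP_i'=d_i+Aw_i'\,\tilde E[e^S\mathbf 1\{S\le0\}\mid s_i=r].$$
So the residual vanishes exactly when
$$w_i'=\frac{(1-k_i)\,d_i}{A\,N_i}.\tag{8}$$

The right side of (8) is at most $\delta/(u-l)$ in absolute value and depends continuously on $w$. Taking its antiderivative with mean one defines a continuous map from $\mathcal W^n$ to itself. By Schauder's theorem the map has a fixed point, which solves (8). At that point
$$e^rP_i'=\frac{k_id_i}{N_i}\,\tilde E\bigl[(1-e^S)\mathbf 1\{S\le0\}\mid s_i=r\bigr]\ge0.$$
By Lemma 1 the rule is truthful.

*Part 2.* We use the following consequence of Shannon, Gallager and Berlekamp (1967, Theorem 5). Consider $n$ independent observations whose likelihood ratios $X_i$ have uniformly bounded logarithms. For every test, the sum of the two error probabilities is at least $e^{-O(\sqrt n)}\min_{0\le t\le1}\prod_iE[X_i^t]$.

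The likelihood ratio of a ballot is $X_i=E[e^{s_i}\mid\text{ballot}]$, which takes at most $q$ values. Since $e^{s_i}$ has a bounded density, $E(e^{s_i}-X_i)^2$ is bounded away from zero over all voting strategies. Strong concavity of $y^t$ on $[e^l,e^u]$ then gives
$$E[X_i^t]\ge Ee^{ts_i}+c'\,t(1-t)$$
for a constant $c'>0$. The function $Ee^{ts_i}$ attains its minimum only in the interior of $[0,1]$, so the right side has a strictly larger minimum. Finally, $e_n\le e^{|s_0|}(\min_tEe^{ts_i})^n$. ∎

## 7 Conclusion

Part of the gatekeeper effect survives every redesign of the hiring process. When all informed parties are strategic and their standards differ, the remaining loss is linear in the conflict, with the coefficient in (4). One mechanical source of information eliminates this first-order loss. In large panels, even substantial conflicts leave the exponential rate of learning intact.

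### 7.1 Technical Choices and Limitations

Our results are asymptotic, either in the conflict or in the number of parties. We do not find the exact optimum for a fixed conflict in a small committee. The constant in Theorem 2 is large when extreme signals are rare, so its rate may then be visible only for very small conflicts.

Our signal assumptions differ from those of Koren (2023), whose basic model has two parties, one binary signal and one unbounded signal. Our theorems do not cover that case. The repair lemma needs a third party, and it needs every type to be pivotal with positive density.

The designer is assumed to know the standards and the signal distributions, and to commit to lotteries. We evaluate a process by its best equilibrium and do not consider collusion.

### Managerial Implications

When conflicts are small, aligning the participants with one another matters more than aligning them with the firm. Shifting all standards together leaves the constant $C$ unchanged, while halving their differences halves it.

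Automated screening also has a value apart from its accuracy. A score that enters the decision mechanically, and that the others do not see before reporting, makes their information cheaper to elicit.
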